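# Twisted Poincaré duality for singular Poisson algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Twisted Poincaré duality between Poisson homology and cohomology is known for smooth affine Poisson algebras. We extend it to all local complete intersections, with arbitrary coefficients: derived Poisson homology is derived Poisson cohomology with supports. For the classical groups we obtain duality in a sharp range of degrees. For isolated singularities we compute the defect. Finally, we prove that an arbitrary affine Poisson algebra satisfies the duality in its original form if and only if it is smooth.

## 1. Introduction

Throughout, $k$ is a field of characteristic zero and $R$ is a nonzero finitely generated Poisson $k$-algebra. Poisson modules are right modules, as in [LWW1], and need not be finitely generated. The *classical* groups $\mathrm{PH}^p(R,M)$ and $\mathrm{PH}_q(R,M)$ come from the complexes $\mathfrak X^p(M)=\operatorname{Hom}_R(\Omega^p_R,M)$ and $M\otimes_R\Omega_R^q$, with differentials

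$$(\delta\gamma)(a_0,\dots,a_p)=-\sum_i(-1)^i\{\gamma(\dots\widehat{a_i}\dots),a_i\}+\sum_{i<j}(-1)^{i+j}\gamma(\{a_i,a_j\},\dots\widehat{a_i}\dots\widehat{a_j}\dots),\tag{1}$$

$$\partial(m\,da_0\cdots da_q)=\sum_i(-1)^i\{m,a_i\}\,da_0\cdots\widehat{da_i}\cdots+\sum_{i<j}(-1)^{i+j}m\,d\{a_i,a_j\}\,da_0\cdots\widehat{da_i}\cdots\widehat{da_j}\cdots.\tag{2}$$

### Known results

Extending [LR1] and [Zh], Luo, Wang and Wu [LWW1] proved

$$\mathrm{PH}_q(R,M^{\rm tw})\cong \mathrm{PH}^{n-q}(R,M)\tag{PD}$$

for $R=k[x_1,\dots,x_n]$. Here $M^{\rm tw}$ is $M$ twisted by the modular derivation.

The best known version covers every smooth affine $R$ of pure dimension $n$, with $M^{\rm tw}=M\otimes\omega^{-1}$. It is due to Lü, Wang and Zhuang [LWZ]; see also [LWW2] and the earlier dualities for projective Lie–Rinehart algebras [Ch, Hu]. Recent variants treat free bigraded algebras [CZ] and graded Lie algebras [LT].

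For singular algebras there is a different, degree-preserving duality for Frobenius Poisson algebras [ZVZ]. There are also computations for special complete intersections [Fr, Pi, EG]. Launois and Richard [LR2] showed that twisted duality fails for truncated polynomial algebras.

### New results

In Theorems A–C, $R$ is a local complete intersection (lci) of pure dimension $n$. It may be nonreduced, and its bracket need not extend to a Poisson bracket on an ambient smooth variety. Let $\mathfrak j$ be the Jacobian ideal, $\Sigma=V(\mathfrak j)$ the singular locus, and $\omega$ the canonical module. Put $M^{\rm tw}=M\otimes\omega^{-1}$. Jacobian determinants define maps

$$\nu:M^{\rm tw}\otimes\Omega^q_R\to\mathfrak X^{n-q}(M),$$

given by (4) below.

Replacing $\Omega_R$ by the cotangent complex gives the *derived* groups $\mathbb H_q$ and $\mathbb H^p$ (compare [Fr, EG, HHS]). The derived cochain algebra has polynomial generators of degree 2. We write $\mathbb H_+^p$ for cohomology supported on their zero locus, and $\widehat{\mathbb H}^p$ for cohomology on its complement. Section 2 gives the definitions.

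**Theorem A.** *For every Poisson module $M$ and every $q$ there is a natural isomorphism*
$$\mathbb H_q(R,M^{\rm tw})\cong\mathbb H_+^{\,n-q}(R,M).$$
*Under it, the map that forgets supports is induced by $\pm\nu$. Hence there is a long exact sequence*
$$\cdots\to\mathbb H_{n-p}(R,M^{\rm tw})\xrightarrow{\nu}\mathbb H^p(R,M)\to\widehat{\mathbb H}^p(R,M)\to\mathbb H_{n-p-1}(R,M^{\rm tw})\to\cdots.$$

If $R$ is smooth, the derived groups are the classical ones and $\widehat{\mathbb H}=0$. So Theorem A contains (PD) for all smooth algebras.

Put $s(M)=\inf\{i:H^i_{\mathfrak j}(M)\neq0\}$. This is $\infty$ if $R$ is smooth. It is at least $\operatorname{codim}\Sigma$ if $M$ is flat, because $R$ is Cohen–Macaulay.

**Theorem B.** *For every Poisson module $M$, the map $\nu$ induces maps of classical groups*
$$\mathrm{PH}_q(R,M^{\rm tw})\to\mathrm{PH}^{n-q}(R,M).$$
*They are bijective for $0\le q\le s(M)-3$ and surjective for $0\le q\le s(M)-2$.*

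The bound $s(M)-3$ cannot be raised, and "lci" cannot be weakened to "Gorenstein" (Section 7).

**Theorem C.** *Suppose that $n\ge2$ and $\Sigma$ is finite. Let $Q$ be the cokernel of $\nu:\omega^{-1}\otimes\Omega_R^{n-1}\to\operatorname{Der}R$. Let $M$ be an $R$-flat Poisson module.*

*(a) The map $m\mapsto\delta m$ induces $\rho_M:M/\mathfrak jM\to Q\otimes M$, and $\rho_R=0$. We have $\mathrm{PH}_{n-p}(R,M^{\rm tw})\cong\mathrm{PH}^p(R,M)$ for $p\ge3$, and an exact sequence*
$$\begin{aligned}\mathrm{PH}_n(R,M^{\rm tw})&\to\mathrm{PH}^0(R,M)\to\ker\rho_M\to\mathrm{PH}_{n-1}(R,M^{\rm tw})\to\mathrm{PH}^1(R,M)\\&\to\operatorname{coker}\rho_M\to\mathrm{PH}_{n-2}(R,M^{\rm tw})\to\mathrm{PH}^2(R,M)\to0.\end{aligned}$$

*(b) For every $p\in\mathbb Z$, the dimension of $\widehat{\mathbb H}^p(R,R)$ is finite and independent of the Poisson bracket.*

*(c) Let $R$ be a hypersurface in affine space, with total Tjurina number $\tau=\dim_kR/\mathfrak j$. Then $\dim_kQ=\tau$, and $\widehat{\mathbb H}^p(R,M)$ is $\ker\rho_M$ for even $p$ and $\operatorname{coker}\rho_M$ for odd $p$. In particular $\dim_k\widehat{\mathbb H}^p(R,R)=\tau$ for every $p$ and every bracket.*

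The last theorem shows that every singular algebra needs a correction to (PD). It has no lci hypothesis.

**Theorem D.** *Let $R$ be any finitely generated Poisson algebra and $n\ge0$. The following are equivalent.*

1. *$R$ is smooth of pure dimension $n$.*
2. *There are a Poisson module $L$, invertible over $R$, and isomorphisms $\mathrm{PH}_q(R,M\otimes L)\cong\mathrm{PH}^{n-q}(R,M)$ for all $q\ge 0$, natural in $M$.*

*If $R$ is reduced, naturality can be dropped from (2).*

**Sources of ideas.** Lemma 2.1 is due to Fresse [Fr] (see also [HHS]); we prove it in the form we need. For isolated complete intersection singularities, [Fr] also shows that the bracket has Jacobian form, and states that derived Poisson *homology* agrees with Hochschild homology in high degrees. That statement is a precursor of Theorem C(b). The complexes of Section 4 are generalized Koszul complexes, and the resulting depth properties of $\Omega^q_R$ are classical [Ve, Gre]. Expressing a duality through local cohomology is modelled on group cohomology [Grl].

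## 2. The complexes

### 2.1. Presentations

Write $R=S/I$ with $S=k[x_1,\dots,x_N]$, and put $c=N-n$. Let $F=R\otimes_S\Omega_S$ and $G=I/I^2$. Then $G$ is projective of rank $c$, and $d:G\to F$ is the cotangent complex. The module $F^\vee=\operatorname{Der}(S,R)$ has basis $\theta_i=\partial/\partial x_i$, and $G^\vee=\operatorname{Hom}_S(I,R)$.

A *chart* is a localization $S_g$ together with $c$ generators $f_1,\dots,f_c$ of $I_g$. Their Koszul complex resolves $R_g$. They form a basis of $G_g$, whose dual basis we call $t_1,\dots,t_c$. By Nakayama's lemma, every finite set of closed points lies in a chart. Our constructions commute with localization, so identities can be checked in charts.

Lift the elements $\{x_i,x_j\}$ to a skew matrix $(\pi_{ij})$ over $S$, and let $\pi$ be the corresponding biderivation. Then $\pi(S,I)\subset I$. The Jacobiator
$$J(a,b,e)=\pi(\pi(a,b),e)+\pi(\pi(b,e),a)+\pi(\pi(e,a),b)$$
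is an alternating triderivation with values in $I$.

### 2.2. The twist and the map $\nu$

Suppose the Lie algebra $\operatorname{Der}R$ acts on an $R$-module by operators $\mathcal L_v$ with
$$\mathcal L_v(r\zeta)=v(r)\zeta+r\mathcal L_v\zeta=\mathcal L_{rv}\zeta.\tag{3}$$
Put $H_a=\{a,-\}$. Then $\{\zeta,a\}=-\mathcal L_{H_a}\zeta$ is a Poisson module structure. Indeed, $\mathcal L_{H_{ab}}=a\mathcal L_{H_b}+b\mathcal L_{H_a}$ because $H_a(b)+H_b(a)=0$, and the other axioms are immediate.

We apply this to $\omega=\wedge^NF\otimes(\wedge^cG)^{-1}$. In a chart it is generated by $\eta=dx_1\cdots dx_N\otimes(f_1\wedge\dots\wedge f_c)^{-1}$. A lift $\tilde v\in\operatorname{Der}S$ of $v\in\operatorname{Der}R$ acts on $F$ and $G$, hence on $\omega$:
$$\mathcal L_{\tilde v}\eta=\Big(\sum_l\partial_{x_l}\tilde v(x_l)-\sum_\alpha t_\alpha(\tilde vf_\alpha)\Big)\eta .$$
For $\tilde v=f_\beta v'$ both sums equal $v'(f_\beta)$. So the action depends only on $v$, and the formula gives (3). Thus $\omega$ is a Poisson module.

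In a chart, $M^{\rm tw}=M\eta^{-1}$ has the bracket $\{m,a\}+m\phi(a)$, where
$$\phi(a)=\sum_l\partial_{x_l}\pi(a,x_l)-\sum_\alpha t_\alpha(\pi(a,f_\alpha)).$$
For $c=0$ this is the modular derivation of [LWW1].

Define
$$\nu(m\eta^{-1}\,db_1\cdots db_q)(a_1,\dots,a_{n-q})=m\cdot\det\frac{\partial(f_1,\dots,f_c,b_1,\dots,b_q,a_1,\dots,a_{n-q})}{\partial(x_1,\dots,x_N)}\tag{4}$$
for $0\le q\le n$, and $\nu=0$ otherwise. A change of the $f_\alpha$ multiplies $\eta^{-1}$ and the determinant by the same unit, so $\nu$ is globally defined.

### 2.3. The cochain algebra

Let $\mathcal C=\wedge_RF^\vee\otimes_R\operatorname{Sym}_RG^\vee$. The summand $\wedge^iF^\vee\otimes\operatorname{Sym}^jG^\vee$ has *degree* $i+2j$, *weight* $i+j$ and *order* $j$. We view $\wedge^iF^\vee$ as the alternating multiderivations $S^i\to R$. We write $\iota_b$ for insertion of $b$ in the first slot.

For $r\in R$, $X\in F^\vee$ and $t\in G^\vee$, define $\delta r$, $\delta X$ and $\delta t$ by the following components, where $a,b,e\in S$ and $f\in I$:
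$$\begin{aligned}
(\delta r)(a)&=\{a,r\},\\
(\delta X)(a,b)&=\{a,Xb\}-\{b,Xa\}-X\pi(a,b),&(\delta X)(f)&=X(f),\\
(\delta t)(a;f)&=\{a,t(f)\}-t(\pi(a,f)),&(\delta t)(a,b,e)&=-t(J(a,b,e)).
\end{aligned}\tag{5}$$
These expressions are derivations in $a,b,e$ and are $S$-linear in $f$. They satisfy $\delta(ry)=\delta r\cdot y+r\,\delta y$. So $\delta$ extends uniquely to a derivation of $\mathcal C$ of degree 1.

In a chart, identify $\pi$ with $\sum_{i<j}\pi_{ij}\theta_i\theta_j$. Write $\pi(x_i,f_\alpha)=\sum_\beta Z_{i\alpha}^\beta f_\beta$ and $J=\sum_\beta f_\beta J_\beta$, with trivectors $J_\beta$. Put
$$W=\sum_\alpha f_\alpha t_\alpha,\qquad Y_\beta=\sum_{i,\alpha}Z^\beta_{i\alpha}\theta_it_\alpha+J_\beta .$$
Then (5) becomes
$$\delta x_l=-\partial_{\theta_l}\pi,\qquad\delta\theta_l=\partial_{x_l}(W-\pi),\qquad\delta t_\beta=-Y_\beta.\tag{6}$$
Odd derivatives act from the left.

Let $P=S_g[t_1,\dots,t_c]\otimes\wedge(\theta_1,\dots,\theta_N,\xi_1,\dots,\xi_c)$, where $\xi_\alpha$ has degree $-1$ and weight $0$. This is the algebra of polyvector fields on $S_g[t]$, with $\xi_\alpha=\partial/\partial t_\alpha$, regraded without changing parities. Its Schouten bracket has degree $-1$ and weight $-1$. For even $A$ it is
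$$[A,B]=-\sum_i(\partial_{\theta_i}A\,\partial_{x_i}B+\partial_{x_i}A\,\partial_{\theta_i}B)-\sum_\alpha(\partial_{\xi_\alpha}A\,\partial_{t_\alpha}B+\partial_{t_\alpha}A\,\partial_{\xi_\alpha}B).$$
Let $\epsilon:P\to\mathcal C_g$ be the quotient by all $f_\alpha$ and $\xi_\alpha$.

**Lemma 2.1.** *There is $\Pi\in P$ of degree 2 such that $[\Pi,\Pi]=0$, $\epsilon[\Pi,-]=\delta\epsilon$, and $\Pi+W$ has only weights $\geq2$. In particular $\delta^2=0$.*

*Proof.* Let $\mathfrak a=(\xi_1,\dots,\xi_c)$. Start with $\Pi=-W+\pi+\sum\xi_\beta Y_\beta$. Modulo $\mathfrak a$,
$$-\tfrac12[\Pi,\Pi]\equiv\sum_i\partial_{\theta_i}\pi\,\partial_{x_i}(\pi-W)-\sum_\beta f_\beta Y_\beta=J+\sum_{j,\alpha}\pi(x_j,f_\alpha)\theta_jt_\alpha-\sum_\beta f_\beta Y_\beta=0.$$

Suppose $[\Pi,\Pi]\in\mathfrak a^r$ with $r\ge1$, and let $B$ be its part with exactly $r$ factors $\xi$. The part of $[\Pi,-]$ that lowers the number of $\xi$'s is the Koszul differential $\kappa=\sum f_\alpha\partial_{\xi_\alpha}$. So $[\Pi,[\Pi,\Pi]]=0$ gives $\kappa B=0$. Hence $B=-2\kappa U$, where $U$ has degree 2 and $r+1$ factors $\xi$.

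Since $[U,U]\in\mathfrak a^{2r+1}$, replacing $\Pi$ by $\Pi+U$ gives $[\Pi,\Pi]\in\mathfrak a^{r+1}$. The process ends because $\mathfrak a^{c+1}=0$.

All corrections lie in $\mathfrak a^2$, so (6) shows that $\epsilon[\Pi,-]=\delta\epsilon$ on generators. Finally, a monomial of weight $w$ has degree
$$2w-\#\theta-\#\xi.\tag{7}$$
So a monomial of degree 2 that contains a $\xi$ has weight at least 2. ∎

### 2.4. Coefficients

Put $C^\bullet(M)=\mathcal C\otimes_RM$. Set $(\delta m)(a)=-\{m,a\}$ and extend by the Leibniz rule. The operator $\delta^2$ is $\mathcal C$-linear and kills $M$ by the module axioms, so it is zero. The cohomology is $\mathbb H^\bullet(R,M)$.

We have $\delta=\delta_0+\delta_1+\delta_2$, where $\delta_r$ raises weight by $r$ and order by $1-r$. The operator $\delta_0$ is $R$-linear. It is the differential obtained when all brackets are zero, and in a chart $\delta_0=\sum t_\alpha\iota_{f_\alpha}$.

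In order 0, $\delta_1$ is given by (1) with $\pi$ in the second sum, since both operators obey the Leibniz rule and agree on generators. The kernel of $\delta_0$ in order 0 is $\mathfrak X^\bullet(M)$. So the classical cochain complex is a subcomplex of $C^\bullet(M)$.

For chains, put
$$C_q(M)=\operatorname{Hom}_R(\mathcal C^q,M)=\bigoplus_{i+2j=q}M\otimes\wedge^iF\otimes\operatorname{Sym}^jG .$$
This is a $\mathcal C$-module by contraction: $\langle\gamma',\gamma z\rangle=\langle\gamma'\gamma,z\rangle$. We will twice use the following fact.

> $(*)$ A homogeneous $\mathcal C$-linear map $\psi$ into $C_\bullet(M)$ is zero if its component with values in $C_0(M)$ is zero.

Indeed, $\langle\gamma,\psi z\rangle=\pm\psi(\gamma z)$, and this lies in $C_0(M)$.

Let $\operatorname{br}:C_1(M)\to M$ be the map $m\,da\mapsto\{m,a\}$. Define $\partial$ by
$$\langle\gamma,\partial z\rangle=\operatorname{br}(\gamma z)+\langle\delta\gamma,z\rangle\qquad(\gamma\in\mathcal C^{q-1},\ z\in C_q(M)).\tag{8}$$
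The right side is $R$-linear in $\gamma$, because $\operatorname{br}(ry)=r\operatorname{br}(y)-\langle\delta r,y\rangle$. Put $\tilde\partial=(-1)^q\partial$ on $C_q$. Applying (8) to a product $\gamma'\gamma$ gives
$$\tilde\partial(\gamma z)=\delta\gamma\cdot z+(-1)^{|\gamma|}\gamma\,\tilde\partial z.\tag{9}$$

Take $z=m\,da_0\cdots da_q$ and $\gamma\in\wedge^qF^\vee$. Then $\gamma z=\sum(-1)^im\,\gamma(\dots\widehat{a_i}\dots)\,da_i$. In (8) the terms $m\{\gamma(\cdots),a_i\}$ cancel, and formula (2) remains. The only other component of $\partial$ that lands in order 0 is the transpose of $\delta_0$, whose cokernel is $M\otimes\Omega_R^\bullet$. So the projection $C_\bullet(M)\to M\otimes\Omega^\bullet_R$ commutes with $\partial$.

In particular $\partial^2$ vanishes on $C_2$. By (9) and $(*)$, $\partial^2=0$. The homology is $\mathbb H_\bullet(R,M)$.

Only finitely many weights occur in each degree of these complexes. So a map that respects the weight filtration is a quasi-isomorphism if it is one on the weight-graded pieces. If $R$ is smooth, $G\to F$ is split injective, and this principle identifies the derived groups with the classical ones.

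**Lemma 2.2.** *Up to isomorphism, $\mathbb H^\bullet$, $\mathbb H_\bullet$, the Poisson module $\omega$ and the map $\nu$ do not depend on $(S,\pi)$.*

*Proof.* Given $(S',\pi')$, choose on $S''=S\otimes S'$ a lift $\pi''$ that restricts to $\pi$ and to $\pi'$. It suffices to compare $S$ with $S''$. By (5), restriction $\mathcal C''\to\mathcal C$ commutes with $\delta$. It therefore induces maps of cochain and chain complexes, compatible with the classical ones.

After a change of variables, $S''=S[y]$ and $I''=(I,y)$. So $G''\to F''$ is the sum of $G\to F$ and the identity map of a free module. The comparison maps are thus quasi-isomorphisms on weight-graded pieces. For $\omega$ and $\nu$, use the charts $(f,y)$ and lifts $\tilde v$ with $\tilde v(y)=0$. ∎

### 2.5. Supports

Choose generators $u_1,\dots,u_r$ of $G^\vee$. Introduce odd symbols $e_1,\dots,e_r$ of degree 1, weight 0 and order 0. For $\sigma\subset\{1,\dots,r\}$, let $u_\sigma$ and $e_\sigma$ be the corresponding products. The differential $\delta$ extends to localizations by the quotient rule. Put
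$$K=\bigoplus_\sigma C^\bullet(M)[u_\sigma^{-1}]\,e_\sigma,$$
with differential $\check d+\delta$, where $\check d$ is left multiplication by $\sum e_l$. We call $|\sigma|$ the Čech degree.

Define $\mathbb H^p_+(R,M)=H^p(K)$. The projection $K\to C^\bullet(M)$ onto $\sigma=\emptyset$ forgets supports. Its kernel, shifted by one, is the ordinary Čech complex. We define $\widehat{\mathbb H}^\bullet(R,M)$ to be the cohomology of that complex.

The cohomology of $\check d$ is local cohomology with respect to the ideal generated by $G^\vee$. Two generating sets are compared through their union, by the projections that kill the extra $e_l$. These projections commute with $\delta$ and with forgetting supports, and they are quasi-isomorphisms for $\check d$. So the choice of generators is immaterial, and in a chart we may use $t_1,\dots,t_c$.

## 3. Proof of Theorem A

By the standard computation for a polynomial ring [Ha, III.5.1 and Ex. III.8.4], the cohomology $\mathcal H$ of $(K,\check d)$ lies in Čech degree $c$. In a chart,
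$$\mathcal H=\wedge(\theta_1,\dots,\theta_N)\otimes\frac{k[t_1^{-1},\dots,t_c^{-1}]}{t_1\cdots t_c}\,e_1\cdots e_c\otimes M,$$
and a monomial with no pole along some $t_\alpha$ represents zero. The class of $(t_1\cdots t_c)^{-1}e_1\cdots e_c$ transforms like $f_1\wedge\dots\wedge f_c$.

With the differential induced by $\delta$, $\mathcal H$ is a dg $\mathcal C$-module. Its top total degree is $N-2c+c=n$, and canonically
$$\mathcal H^n=\wedge^NF^\vee\otimes\wedge^cG\otimes M=M^{\rm tw}.$$
Put $\Theta=\theta_1\cdots\theta_N$ and $\mu=\Theta\,(t_1\cdots t_c)^{-1}e_1\cdots e_c$. Then $\mu\otimes m$ corresponds to $m\eta^{-1}$.

**Proposition 3.1.** *The formula $\langle\gamma,\Phi z\rangle=\gamma z$ defines an isomorphism of complexes*
$$\Phi:(\mathcal H^{n-\bullet},\delta)\to(C_\bullet(M^{\rm tw}),\tilde\partial).$$

*Proof.* The map $\Phi$ is $\mathcal C$-linear. It is bijective because the monomials of $\mathcal C$ and of $\mathcal H$ are dual up to sign. By (9), $\Phi\delta-\tilde\partial\Phi$ is $\mathcal C$-linear in the graded sense. By $(*)$ it suffices to show that it vanishes on $\mathcal H^{n-1}$.

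In a chart, $\mathcal H^{n-1}$ is spanned by the elements $z=\partial_{\theta_i}\mu\otimes m$, and $\Phi z=m\eta^{-1}dx_i$. We have
$$\delta z=\delta(\partial_{\theta_i}\mu)\otimes m-\mu\otimes\{m,x_i\}.$$
Since $\mu$ has top degree, $\delta\mu=0$. So $\delta(\partial_{\theta_i}\mu)=E\mu$, where $E=\delta\partial_{\theta_i}+\partial_{\theta_i}\delta$ is an even derivation. By (6),
$$E\theta_l=-\sum_j\partial_{x_l}\pi_{ij}\,\theta_j,\qquad Et_\beta=-\sum_\alpha Z^\beta_{i\alpha}t_\alpha-\partial_{\theta_i}J_\beta .$$
The terms $\partial_{\theta_i}J_\beta$ are killed by $\Theta$. Also $(t_\alpha/t_\beta)\mu$ represents zero for $\alpha\ne\beta$. Therefore
$$E\mu=\Big(-\sum_l\partial_{x_l}\pi_{il}+\sum_\beta Z^\beta_{i\beta}\Big)\mu=-\phi(x_i)\mu .$$
Hence $\Phi\delta z=-(\{m,x_i\}+m\phi(x_i))\eta^{-1}=\tilde\partial\Phi z$. ∎

The Čech degree is bounded, and the cohomology of $\check d$ lies in a single Čech degree. So $H^\bullet(K)=H^\bullet(\mathcal H,\delta)$, naturally in $M$. This proves the first assertion of Theorem A. The next proposition gives the rest.

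**Proposition 3.2.** *The identification $H^\bullet(\mathcal H)=H^\bullet(K)$ is induced by a chain map $\lambda:\mathcal H\to K$ with the following property. If $\lambda^0$ is its component in $C^\bullet(M)$, then up to one overall sign $\lambda^0\Phi^{-1}$ is the composite*
$$C_q(M^{\rm tw})\twoheadrightarrow M^{\rm tw}\otimes\Omega_R^q\xrightarrow{\ \nu\ }\mathfrak X^{n-q}(M)\hookrightarrow C^{n-q}(M).\tag{10}$$

*Proof.* Choose a $k$-linear contraction $(\mathsf i,\mathsf p,h)$ of $(K,\check d)$ onto $\mathcal H$. Thus $\mathsf{pi}=1$, $\mathsf{ip}-1=\check dh+h\check d$ and $h^2=h\mathsf i=\mathsf ph=0$. We choose these maps to preserve weight and order, with $h$ lowering Čech degree by one.

By the perturbation lemma [Cr], $\lambda=\sum_{l=0}^c(h\delta)^l\mathsf i$ is a quasi-isomorphism $(\mathcal H,\mathsf p\delta\lambda)\to(K,\check d+\delta)$. Since $\mathsf p$ vanishes outside Čech degree $c$, the differential $\mathsf p\delta\lambda=\mathsf p\delta\mathsf i$ is the one induced by $\delta$.

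We have $\lambda^0=(h\delta)^c\mathsf i$. The module $\mathcal H$ has orders $\le-c$, and $C^\bullet(M)$ has orders $\ge0$. Only $\delta_0$ raises order, and it does so by one. So $\lambda^0$ vanishes in orders $<-c$ and equals $(h\delta_0)^c\mathsf i$ in order $-c$.

Let $z\in\mathcal H$ have order $-c$. Call $y=y^c+\dots+y^0$ a *staircase* for $z$ if:

- $y^l$ has Čech degree $l$ and order $-l$;
- $(\check d+\delta_0)y=0$;
- $y^c$ represents $z$.

Since $\delta_0z=0$ in $\mathcal H$, the perturbation lemma for $\delta_0$ shows that $\sum(h\delta_0)^l\mathsf iz$ is a staircase. It has $y^0=\lambda^0z$.

We claim that $y^0$ depends only on $z$. This is clear for $c=0$, so let $c\geq1$ and $z=0$. For $l=c,\dots,1$ in turn, write $y^l=\check dv$ with $v$ of order $-l$, and subtract $(\check d+\delta_0)v$. For $l=1$ we have $v=0$, since $C^\bullet(M)$ has no negative orders. So $y^0$ never changes. At the end $\check dy^0=0$, and hence $y^0=0$.

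We may therefore compute $\lambda^0z$ in a chart, from any staircase. Let $A=\iota_{b_q}\cdots\iota_{b_1}\Theta\otimes m$. The element $z=A\,(t_1\cdots t_c)^{-1}e_1\cdots e_c$ satisfies $\Phi z=m\eta^{-1}db_1\cdots db_q$. The operators $e_\alpha+t_\alpha\iota_{f_\alpha}$ anticommute, square to zero, and add up to $\check d+\delta_0$. So
$$y=(-1)^{c(N-q)}\Big(\frac{e_1}{t_1}+\iota_{f_1}\Big)\cdots\Big(\frac{e_c}{t_c}+\iota_{f_c}\Big)A$$
is a staircase for $z$. Its bottom term is
$$y^0=(-1)^{cN+c(c-1)/2}\,\iota_{b_q}\cdots\iota_{b_1}\iota_{f_c}\cdots\iota_{f_1}\Theta\otimes m .$$
Up to the displayed sign, this is (4). ∎

This completes the proof of Theorem A. It also shows that (10) is a chain map and that $\widehat{\mathbb H}^\bullet(R,M)$ is the cohomology of its cone. The outer maps in (10) are a surjective and an injective chain map. So on the classical complexes
$$\delta\nu=(-1)^q\nu\partial\quad\text{on }M^{\rm tw}\otimes\Omega^q_R.\tag{11}$$

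## 4. Proof of Theorem B

Filter the cone of (10) by weight, using $\Phi$ to assign weights to chains. With $q=n-w$, the graded piece $T_w(M)$ of weight $w$ is the $R$-linear complex
$$M^{\rm tw}\otimes\operatorname{Sym}^qG\to\dots\to M^{\rm tw}\otimes\wedge^qF\xrightarrow{\nu}\wedge^wF^\vee\otimes M\to\dots\to\operatorname{Sym}^wG^\vee\otimes M .$$
The term $\wedge^wF^\vee\otimes M$ is in degree $w$. The left half is absent if $q<0$, and the right half is absent if $w<0$. So $T_w(M)$ lies in degrees at least $\min(w,2w-n-1)$. Its cohomology is the weight $w$ part of $\widehat{\mathbb H}^\bullet(R,M)$ for the zero brackets.

**Lemma 4.1.** *$H^p(T_w(M))$ is supported on $\Sigma$. It vanishes for $p<\min(w,2w-n-1)+s(M)$.*

*Proof.* Suppose $R_g$ is smooth. Then $\delta_0:F^\vee_g\to G^\vee_g$ is onto, so $u_l=\delta_0X_l$ for some $X_l$. For $l\in\sigma$, multiplication by $X_l/u_l$ contracts $(C^\bullet(M_g)[u_\sigma^{-1}],\delta_0)$. So the ordinary Čech complex is acyclic, and therefore so is $T_w(M)_g=T_w(M_g)$. This proves the first claim.

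It follows that $R\Gamma_{\mathfrak j}T_w\simeq T_w$. Hence there is a spectral sequence $H^i_{\mathfrak j}(T_w^l)\Rightarrow H^{i+l}(T_w)$. Each term $T_w^l$ is a direct summand of a finite sum of copies of $M$. So $H^i_{\mathfrak j}(T^l_w)=0$ for $i<s(M)$, which proves the second claim. ∎

In particular $\widehat{\mathbb H}=0$ when $R$ is smooth.

Let $q\ge0$. The map $\nu:M^{\rm tw}\otimes\Omega^q_R\to\mathfrak X^w(M)$ has kernel $H^{w-1}(T_w)$ and cokernel $H^w(T_w)$. By the lemma, $H^p(T_w)=0$ for $p<w-1-q+s(M)$. Therefore
$$\nu\text{ is injective for }q\le s(M)-1\text{ and bijective for }q\le s(M)-2.\tag{12}$$
Together with (11), this proves Theorem B. ∎

For $w>n$ and $s(M)\ge1$, the lemma also gives $\mathfrak X^w(M)=H^w(T_w)=0$.

## 5. Proof of Theorem C

**(a)** Flatness gives $s(M)\ge n$ and $\mathfrak X^p(M)=\mathfrak X^p(R)\otimes M$. Let $B^\bullet\subset\mathfrak X^\bullet(M)$ be the image of $\nu$. By (12), $H^p(B)=\mathrm{PH}_{n-p}(R,M^{\rm tw})$ for $p\ge1$, and $\mathrm{PH}_n(R,M^{\rm tw})\to H^0(B)$ is onto.

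By (12) and the remark after it, $B^p=\mathfrak X^p(M)$ for $p\geq2$. By (4), $B^0=\mathfrak jM$. So $\mathfrak X^\bullet(M)/B^\bullet$ is the two-term complex $\rho_M:M/\mathfrak jM\to Q\otimes M$. The long exact cohomology sequence gives the stated isomorphisms and the exact sequence.

The bracket itself lies in $\mathfrak X^2(R)$, so it equals $\nu(\zeta)$ for some $\zeta$. Then $\{r,-\}=\nu(\zeta\wedge dr)$ for every $r\in R$. Hence $\rho_R=0$.

**(b)** We prove
$$\widehat{\mathbb H}^p(R,R)\cong\bigoplus_wH^p(T_w(R)).\tag{13}$$
The right side does not involve the bracket. It is a finite sum of finitely generated modules supported on $\Sigma$, so it is finite-dimensional.

Choose a chart containing $\Sigma$. By Lemma 4.1, $T_w(R)\to T_w(R_g)$ is a quasi-isomorphism for all $w$. So we may compute both sides of (13) in this chart.

Take $\Pi$ as in Lemma 2.1. For each $\sigma\subset\{1,\dots,c\}$, the map $\epsilon$ gives quasi-isomorphisms
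$$(P[t_\sigma^{-1}],-[W,-])\to(\mathcal C_g[t_\sigma^{-1}],\delta_0),\qquad(P[t_\sigma^{-1}],[\Pi,-])\to(\mathcal C_g[t_\sigma^{-1}],\delta).$$
For the first, filter by the number of $\theta$'s; what remains is the Koszul resolution of $R_g$. The second follows from the first by the weight filtration.

Let $\Omega(\Delta^\sigma)$ be the polynomial differential forms on the simplex with vertex set $\sigma$. Let
$$\mathfrak g\subset\prod_{\sigma\neq\emptyset}\Omega(\Delta^\sigma)\otimes P[t_\sigma^{-1}]$$
consist of the families compatible with restriction to faces. This is the Thom–Whitney totalization. It inherits the Schouten bracket, and integration over simplices is a quasi-isomorphism from it to the ordinary Čech complex [NA, §2].

Put $d_0=d_{\rm dR}-[W,-]$ and $\chi=\Pi+W$. Then $(\mathfrak g,d_0)$ computes the right side of (13), weight by weight, and $(\mathfrak g,d_0+[\chi,-])$ computes the left side. We have three facts.

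- The element $\chi$ has degree 2 and weights $\ge2$. It satisfies the Maurer–Cartan equation $d_0\chi+\frac12[\chi,\chi]=0$.
- By (7), each degree of $\mathfrak g$ contains only finitely many weights.
- $H^2(\mathfrak g,d_0)$ vanishes in every weight $w\ge2$. This is Lemma 4.1, since $s(R)\ge n$ and $2<\min(w+n,2w-1)$.

Let $\chi_w$ be the component of $\chi$ of lowest weight. Since $[\chi,\chi]$ has weights at least $2w-1>w$, we have $d_0\chi_w=0$. So $\chi_w=d_0v$ for some $v$ of degree 1 and weight $w$.

The operator $\operatorname{ad}v$ preserves degree and raises weight, so it is nilpotent in each degree. Conjugation by $e^{\operatorname{ad}v}$ takes $d_0+[\chi,-]$ to $d_0+[\chi',-]$, where
$$\chi'=e^{\operatorname{ad}v}\chi-\frac{e^{\operatorname{ad}v}-1}{\operatorname{ad}v}\,d_0v .$$
This is again a Maurer–Cartan element, and its weights exceed $w$. After finitely many steps we reach $0$. So the two complexes are isomorphic, which proves (13).

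**(c)** Let $R=S/(f)$. Then $\widehat{\mathbb H}^\bullet(R,M)$ is the cohomology of $C^\bullet(M)[t^{-1}]$, and $\delta_0=t\,\iota_f$.

In characteristic zero, $f$ vanishes on every component of its critical locus that meets $\Sigma$. So the partial derivatives of $f$ form a regular sequence in $S_x$ for each $x\in\Sigma$. Their Koszul homology on $R$ is therefore the homology of
$$A\xrightarrow{f}A,\qquad A=\prod_{x\in\Sigma}S_x/(\partial_{x_1}f,\dots,\partial_{x_N}f).$$
The algebra $A$ is finite-dimensional. So $H_0=R/\mathfrak j$ and $H_1=Q$ both have dimension $\tau$, and the other Koszul homology groups vanish.

The $E_1$ page of the weight spectral sequence thus consists of the following terms, for $j\in\mathbb Z$:

- $t^j\,(M/\mathfrak jM)$, in degree $2j$ and weight $j$;
- $t^j\,(Q\otimes M)$, in degree $2j+1$ and weight $j+1$.

The only possible differential is $d_1(t^jm)=t^j\rho_M(m)+d_1(t^j)m$. For $M=R$, comparing dimensions with (13) forces $d_1=0$. So $d_1(t^j)=0$, and for general flat $M$ the differential is $\rho_M$. ∎

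## 6. Proof of Theorem D

The implication (1)⇒(2) is the known smooth case, which is also contained in Theorem B. Assume (2). For a prime $\mathfrak p$ with residue field $k(\mathfrak p)$, put $e(\mathfrak p)=\dim_{k(\mathfrak p)}k(\mathfrak p)\otimes\Omega_R$.

**Step 1: if $\mathfrak p$ is stable under $\operatorname{Der}R$, then $e(\mathfrak p)=n$.**

Write $e=e(\mathfrak p)$. The field $k(\mathfrak p)$ is a Poisson module, and $1\in\mathrm{PH}^0(R,k(\mathfrak p))$. So $\mathrm{PH}_n(R,k(\mathfrak p)\otimes L)\ne0$, which gives $n\le e$.

The Lie derivative acts on the line $\Lambda=k(\mathfrak p)\otimes\Omega^e_R$. It satisfies (3) because $k(\mathfrak p)\otimes\Omega_R^{e+1}=0$. So $\Lambda$ and its $k(\mathfrak p)$-dual $\Lambda^*$ are Poisson modules.

Choose a basis $da_1,\dots,da_e$ of $k(\mathfrak p)\otimes\Omega_R$, and write $d\{a_i,a_j\}=\sum_lc^l_{ij}da_l$. Let $\zeta=da_1\cdots da_e$, and let $\zeta_i$ be this product with $da_i$ omitted. The dual generator satisfies $\{\zeta^*,a_i\}=\sum_jc_{ij}^j\zeta^*$. The two sums in (2) give
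$$\partial(\zeta^*\otimes\zeta)=\sum_{i,j}(-1)^{i-1}c^j_{ij}\,\zeta^*\otimes\zeta_i+\sum_{i,j}(-1)^{i}c^j_{ij}\,\zeta^*\otimes\zeta_i=0.$$
There are no chains of degree $e+1$, so $\mathrm{PH}_e(R,\Lambda^*)\ne0$. Hence $\mathrm{PH}^{n-e}(R,\Lambda^*\otimes L^{-1})\ne0$, which gives $e\le n$.

**Step 2: the generically reduced case.**

The Fitting ideals of $\Omega_R$ are stable under every derivation $v$. Indeed, $1+\varepsilon v$ is an automorphism of $R[\varepsilon]/(\varepsilon^2)$ over $k[\varepsilon]/(\varepsilon^2)$, and Fitting ideals commute with base change. In characteristic zero, minimal primes over a stable ideal are stable [Se].

Apply Step 1 to the minimal primes of $R$, and to the minimal primes of the Fitting ideal defining $\{e>n\}$. The latter set must be empty. By semicontinuity, $e=n$ everywhere.

If $R$ is generically reduced, every component therefore has dimension $n$. Every closed point has embedding dimension $n$, so $R$ is smooth. We have not yet used naturality.

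**Step 3: $R$ is generically reduced.**

Suppose that $\mathfrak p$ is a minimal prime and $R_{\mathfrak p}$ is not a field. In characteristic zero, local freeness of $\Omega$ implies smoothness [St, Tag 04QN]. So the $n$ generators of $\Omega_{R_{\mathfrak p}}$ satisfy a nonzero relation, and its coefficients kill $\Omega^n_{R_{\mathfrak p}}$. Clearing denominators, we find $r\in R$ with $r\Omega^n_R=0$ and $\operatorname{Ann}(r)\subset\mathfrak p$.

Let $d=\dim R/\mathfrak p$. A general closed point $x\in V(\mathfrak p)$ has the following properties:

- it lies on no other component;
- near $x$, $R/\mathfrak p$ is smooth and its Poisson tensor has constant rank;
- at $x$, $R/rR$ is zero or Cohen–Macaulay of dimension $d$.

Put $M=H^d_x(R)$ and $M'=H^d_x(R/\mathfrak p)$. Their Čech descriptions make them Poisson modules. The map $M\to M'$ is onto because $H^d_x$ is right exact.

Since $H^{d-1}_x(R/rR)=0$, the map $H^d_x(rR)\to M$ is injective. So the kernel of $r$ on $M$ is the image of $H^d_x(\operatorname{Ann}r)$, and this maps to zero in $M'$. Every $n$-cochain is killed by $r$. Hence
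$$\mathrm{PH}^n(R,M\otimes L^{-1})\to\mathrm{PH}^n(R,M'\otimes L^{-1})$$
is zero. By naturality, the surjection $\mathrm{PH}_0(R,M)\to\mathrm{PH}_0(R,M')$ is zero. That is, $M'=\{M',R\}$.

By the formal Darboux theorem for Poisson tensors of constant rank, the completion of $R/\mathfrak p$ at $x$ is $k(x)[[y_1,\dots,y_d]]$ with constant brackets $\{y_i,y_j\}=c_{ij}$. (The proof in [We] applies to power series over any field of characteristic zero.) In these coordinates,
$$M'=(y_1\cdots y_d)^{-1}k(x)[y_1^{-1},\dots,y_d^{-1}],\qquad\{m,a\}=\sum_{i,j}\partial_{y_i}\big(c_{ij}\,m\,\partial_{y_j}a\big).$$
The coefficient of $(y_1\cdots y_d)^{-1}$ is a nonzero functional on $M'$. It kills all partial derivatives, hence kills $\{M',R\}$. This is a contradiction. ∎

## 7. Examples

**Sharpness of Theorem B.** Let $V$ be a symplectic vector space of dimension $n\geq 2$, and let $R=k[V]^{\pm1}$. This algebra is Gorenstein with an isolated singularity, so $s(R)=n$. The Liouville form gives $\omega\cong R$ as Poisson modules.

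We have $\mathfrak X^p(R)=\mathfrak X^p(k[V])^{\pm1}$, since both modules are reflexive and they agree away from the origin. So $\mathrm{PH}^n(R,R)=H^n_{\rm dR}(V)^{\pm1}=0$. All brackets in $R$ vanish at the origin, so $\mathrm{PH}_0(R,R)\ne0$.

For $n=2$, $R$ is a hypersurface, and bijectivity fails at $q=0=s(R)-2$. For $n\ge4$, duality fails at $q=0\le s(R)-3$. So Theorem B is false for Gorenstein algebras.

**A singular example with no defect.** Let $R=k[x,y,z]/(f)$ with $f=x^3+y^3+z^3$ and the Jacobian bracket. Then $\phi=0$, and the Euler derivation $v$ is a Poisson derivation. Let $M$ be $R$ with the bracket $\{m,a\}+m\,v(a)$.

Since $v(f)=3f$, the module $Q$ is free over $R/\mathfrak j$ on the class of $v$. So $\rho_M(m)=-m[v]$ is bijective. By Theorems A and C(c), $\mathbb H_q(R,M)\cong\mathbb H^{2-q}(R,M)$ for all $q$. For the module $R$ itself, the defect has dimension $\tau=8$ in every degree.
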